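\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{ntheorem}{Theorem}
\newtheorem{ncorollary}[ntheorem]{Corollary}
\renewcommand{\thentheorem}{\Alph{ntheorem}}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tilt}{\operatorname{Tilt}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\operatorname{rad}}
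\newcommand{\soc}{\operatorname{soc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bk}{\Bbbk}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\overline{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\o}{\otimes}

\title[Tensor ideals of finite type]{Tensor ideals of finite type for finite groups and restrictions of Steinberg modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier and Flake conjectured, and recently proved, that the largest non-projective restricted Steinberg module of an elementary abelian $p$-group generates a thick tensor ideal consisting of restricted tilting modules. In particular, this ideal has finitely many indecomposable objects. We prove that, for any finite group, a thick tensor ideal has finitely many indecomposable objects if and only if it has finitely many subideals. We then show that the Steinberg ideal is the first member of an infinite chain of such ideals. Those contained in the ideal of the next smaller Steinberg module are classified by the effective divisors on a projective line. For $C_p\times C_p$ this classifies all of them.
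\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field of characteristic $p>0$, and let $\Rep G$ be the category of finite-dimensional representations of a finite group $G$ over $\bk$. The triangulated tensor ideals of its stable category are classified by supports \cite{BCR}. Much less is known about thick tensor ideals in the additive sense, which need only be closed under direct sums, direct summands and tensor products with arbitrary modules. We call the non-zero ones simply \emph{ideals}. We write $\gen X$ for the ideal generated by $X$, and $\cP$ for the ideal of projective modules. An ideal is of \emph{finite type} if it contains finitely many indecomposable modules up to isomorphism.

One such ideal is the key to the recent proof of the Benson--Etingof--Ostrik conjecture \cite{BEO} for finite tensor categories. Embed $E=C_p^r$ into the unitriangular matrices in $SL_2(\bk)$. Write $T_i$ for the restriction of the indecomposable tilting module of highest weight $i$, and put $St_j=T_{p^j-1}$ and $S=St_{r-1}$. Let $\cT_r$ consist of the direct sums of the $T_i$ with $p^{r-1}-1\le i<p^r$. Coulembier and Flake conjectured in \cite{CF1} that
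\begin{equation}\label{eq:CF}
\gen S=\cT_r .
\end{equation}
The main theorem of \cite{CF2} shows that $S\o X\in\cT_r$ for $X$ in a subcategory generated by modules of Loewy length two, Carlson modules and several other families. The conjecture has since been proved in \cite{CF3}, with a formula for the multiplicities, and also in \cite{Sh} and \cite{OAI}. Sherman \cite{Sh} treats all finite subgroup schemes of the additive group, and deduces that every closed point of the support variety of a finite group scheme carries an ideal of finite type.

The ideal $\gen S$ lies directly above $\cP$ in the lattice of ideals. Our first result shows that this alone forces it to be of finite type, and that the same holds at every finite height and for every finite group.

\begin{ntheorem}\label{thm:A}
Let $G$ be a finite group. The following conditions on an ideal $\cI$ in $\Rep G$ are equivalent:
\begin{enumerate}
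\item $\cI$ is of finite type;
\item $\cI$ contains only finitely many ideals;
\item there is a finite chain of ideals from $\cP$ to $\cI$ which cannot be refined.
\end{enumerate}
\end{ntheorem}

Our second result shows that all finite heights occur. Let $r\ge2$ and put $\bS=St_{r-2}$. The support of $\bS$ is a line $\Lambda\subset\mP^{r-1}$, and the support of $S$ is a point $x\in\Lambda$.

\begin{ntheorem}\label{thm:B}
For each $y\in\Lambda$ there is an infinite chain
$$\cP=\cI_0(y)\subsetneq\cI_1(y)\subsetneq\cI_2(y)\subsetneq\cdots\subset\gen{\bS}$$
of ideals of finite type in $\Rep E$, consisting of modules with support in $\{y\}$, such that:
\begin{enumerate}
\item $\cI_1(x)=\gen S=\cT_r$.
\item For $n\ge1$ we have $\cI_{n+1}(y)=\gen{B_n\o\bS}$. Here $B_n$ is the middle term of the almost split sequence ending in the projective cover of the trivial module relative to $\cI_n(y)$.
\item An ideal contained in $\gen{\bS}$ whose modules have support in $\{y\}$ either equals one of the $\cI_n(y)$ or contains them all.
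\item The map $\sum_y n_y\,y\mapsto\sum_y\cI_{n_y}(y)$ is an order isomorphism from the effective divisors on $\Lambda$ to the ideals of finite type contained in $\gen{\bS}$.
\end{enumerate}
\end{ntheorem}

Part (1) is the known statement \eqref{eq:CF}. We give a short proof of it from Theorem~\ref{thm:A} and its method. For $r=2$ the module $\bS$ is trivial, which gives the following.

\begin{ncorollary}\label{cor:C}
For every prime $p$, the ideals of finite type in $\Rep(C_p\times C_p)$ are classified by the effective divisors on $\mP^1$.
\end{ncorollary}

For $p=2$ this can be read off from Conlon's multiplication table \cite{Con}. For odd $p$ the group has wild representation type, and \eqref{eq:CF} together with induction from subgroups accounts only for the reduced divisors. For $r>2$ we do not list the ideals of finite type outside $\gen{\bS}$, and we do not compute the number of indecomposable modules in $\cI_n(y)$.

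Our main tool is a tensor category attached to an indecomposable module, built with the splitting ideals of \cite{BEO}. For ideals already known to be of finite type, such categories are provided by \cite[Theorem~2.4.1]{CEO2} and used in \cite{Sh}. We also use ideas of Auslander and Carlson on tensoring almost split sequences \cite{AC}, of Igusa and Todorov on radical layers \cite{IT}, and the analysis in \cite{BEO} of objects with invertible exterior square. Our use of linear relations between permutations is close in spirit to \cite{EP}.

Section~\ref{sec:prelim} collects background. Section~\ref{sec:cell} constructs the tensor category and a graded algebra in it. Section~\ref{sec:finite} proves Theorem~\ref{thm:A} and recovers \eqref{eq:CF}. Section~\ref{sec:lift} uses almost split sequences to enlarge an ideal, and Section~\ref{sec:chain} proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

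\subsection{Monoidal categories}

A {\bf tensor category} is a symmetric tensor category over $\bk$ in the sense of \cite{EGNO}. In such a category, tensoring with a non-zero object is exact and faithful, and projective objects are injective. It is {\bf finite} if it has enough projectives and finitely many simple objects. In that case $\FP$ denotes the Frobenius--Perron dimension.

Ideals in a tensor category are defined as in the introduction. We have $Y\in\gen X$ if and only if $\ev_X\o Y:X^*\o X\o Y\to Y$ is a split epimorphism. Hence $\gen{X\o Y}=\gen X\cap\gen Y$, and every ideal contains the projective objects. A short exact sequence is {\bf $X$-split} if it splits after tensoring with $X$.

\begin{lemma}\label{lem:delta}
A tensor category with enough projectives has an invertible object $\delta$ such that the projective cover of any simple object $L$ has socle $\delta\o L$.
\end{lemma}
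\begin{proof}
This is the argument of \cite[\S6.4]{EGNO}. Let $\delta$ be the socle of the projective cover of $\unit$. For projective $Q$, counting copies of that cover in $Q\o X^*$ gives $\dim\Hom(Q,X)=\dim\Hom(\delta\o X,Q)$. Thus $\delta\o-$ preserves lengths, so $\delta\o\delta^*\simeq\unit$. Now take $X=L$.
\end{proof}

\begin{lemma}[cf.~\cite{AC}]\label{lem:AC}
In a finite tensor category, an almost split sequence ending in $Z$ is $X$-split whenever $Z\notin\gen X$.
\end{lemma}
\begin{proof}
The morphism $\ev_X\o Z$ is not a split epimorphism, so it lifts to the middle term. The adjoint of a lift is the required splitting.
\end{proof}

\subsection{Representations of finite groups}\label{sec:groups}

For an ideal $\cI$ in $\Rep G$, let $[\cI]$ denote the morphisms factoring through an object of $\cI$, and put $\Stab_{\cI}G=(\Rep G)/[\cI]$. If $\cI=\gen N$, for instance if $\cI$ is of finite type, then $\Stab_{\cI}G$ is triangulated, with triangles given by the $N$-split sequences \cite{CPW}. The tensor product preserves triangles. In particular, the kernel of an $N$-split epimorphism from an object of $\cI$ to $\unit$ is invertible in $\Stab_{\cI}G$.

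We write $\uHom$ for morphisms modulo those factoring through projectives, and $\Omega$ for the Heller shift. The Auslander--Reiten formula \cite{ARS} is a natural isomorphism
\begin{equation}\label{eq:AR}
\Ext^1_G(X,\Omega^2Y)\simeq\uHom_G(Y,X)^*.
\end{equation}

\subsection{\texorpdfstring{$SL_2$}{SL2}-representations}\label{sec:SL2}

Let $V=T_1$, let $L_i$ be the simple module of highest weight $i$, and denote Frobenius twists by $(-)^{(j)}$. We need the following facts about $\Tilt SL_2$ and the tensor categories $\Ver_{p^n}$ of \cite{BEO,Cou2}.

\begin{enumerate}
\item[(V1)] Let $\Phi$ be a linear symmetric monoidal functor from $\Tilt SL_2$ to a tensor category. If $\Phi$ is faithful, it extends to a tensor functor on $\Rep SL_2$ \cite{CEH}. Otherwise it kills some $St_n$ \cite{Cou1}. For the least such $n$, it induces an embedding of $\Ver_{p^n}$ as a tensor subcategory \cite[Theorems~1.2 and~1.3]{BEO}.
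\item[(V2)] The indecomposable projectives of $\Ver_{p^n}$ are the $T_i$ with $p^{n-1}-1\le i<p^n-1$. Morphisms between the $T_i$ with $i<p^n-1$ are the same as over $SL_2$. For $n\ge2$, exactly one tensor subcategory of $\Ver_{p^n}$ is equivalent to $\Ver_{p^{n-1}}$. See \cite[\S4]{BEO}.
\item[(V3)] For $j<n$, the object $St_j$ is simple in $\Ver_{p^n}$.
\item[(V4)] The $SL_2$-module $St_{n-1}\o L_i$ is tilting for $i<p^n$ \cite[Lemma~3.3]{BEO}. Hence short exact sequences with such composition factors are $St_{n-1}$-split.
\end{enumerate}

To see (V3), let $T_i$ be projective in $\Ver_{p^n}$, and let $a_0,\dots,a_{n-1}$ be the $p$-adic digits of $i+1$. By \cite[Proposition~3.3]{STWZ}, $\Hom(T_i,St_j)$ has dimension one if $p^j=a_{n-1}p^{n-1}\pm\dots\pm a_0$ for some signs, and is zero otherwise. This happens for exactly one $i$.

\subsection{Elementary abelian \texorpdfstring{$p$}{p}-groups}\label{sec:E}

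The support $\supp X\subset\mP^{r-1}$ of an $E$-module is its projectivised rank variety \cite{Ben}. It is empty exactly for projective modules, and turns tensor products into intersections. It is connected for indecomposable modules \cite{Car}. Subgroups of index $p$ correspond to $\mathbb F_p$-rational hyperplanes, and restriction intersects the support with the hyperplane.

An embedding of $E$ is given by $\mathbb F_p$-linearly independent scalars $\lambda_1,\dots,\lambda_r\in\bk$. The modules $T_i$ with $i<p^r$ are indecomposable over $E$, and $St_r$ is free. By \cite[Proposition~4.2.5]{CF2}, $\supp St_j$ is cut out by the equations $\sum_i\lambda_i^{p^l}y_i=0$ for $0\le l<j$. Every point outside the rational hyperplanes is the support of $St_{r-1}$ for a suitable embedding \cite[Lemma~2.2]{CF3}. Finally, \cite[Proposition~4.1.1]{CF2} gives
\begin{equation}\label{eq:hom}
\dim\Hom_E(V,T_i)=2\dim\Hom_E(\unit,T_i)-\dim\Hom_{SL_2}(\unit,T_i)\qquad\text{for }i<p^r.
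\end{equation}

\section{The tensor category of an indecomposable module}\label{sec:cell}

Fix a finite group $G$ and a non-projective indecomposable module $M$, and put $\cI=\gen M$. The {\bf cell} of $M$ is the set of isomorphism classes of indecomposable modules generating $\cI$. By the Krull--Schmidt theorem,
$$\cI^-=\{X\in\cI\mid M\notin\gen X\}$$
is an ideal. It is the largest proper subideal of $\cI$.

\subsection{The construction}

Let $\fm$ consist of the morphisms $f$ such that $\id_M$ does not factor through $f\o Z$ for any $Z$. Since $\End(M)$ is local, $\fm$ is a tensor ideal of morphisms. Since $M$ is a summand of $M\o M\o M^*$, a tensor product of two morphisms outside $\fm$ lies outside $\fm$.

We regard the symmetric group $\fS_{n-1}$ as the stabiliser of the first letter in $\fS_n$. For $s\in\bk\fS_n$, we write $s'$ for its component in $\bk\fS_{n-1}$.

\begin{lemma}\label{lem:split}
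For every $f:X\to Y$ there is $g$ with $f\o M\equiv(f\o M)g(f\o M)$ modulo $\fm$.
\end{lemma}
\begin{proof}
The antisymmetriser kills $Y^{\o n}$ for $n>\dim Y$. So there is a least $n\ge1$ such that $sf^{\o n}\in\fm$ for some non-zero $s\in\bk\fS_n$. After multiplying $s$ by a permutation, we have $s'\ne0$. Then $u=s'f^{\o(n-1)}\notin\fm$, so $a(u\o Z)b=\id_M$ for some $a,b,Z$. Expand
$$(Y\o a)\circ(sf^{\o n}\o Z)\circ(X\o b)\in\fm$$
as a sum over permutations. Those fixing the first letter contribute $f\o M$ in total. For any other permutation, the copy of $f$ at the first input is different from the copy of $f$ at the first output. The first can be moved past $b$ and the second past $a$, so the term has the form $(f\o M)g(f\o M)$.
\end{proof}

\begin{proposition}\label{prop:F}
There are a tensor category $\cD$ with enough projectives and a linear symmetric monoidal functor $F:\Rep G\to\cD$ with the following properties.
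\begin{enumerate}
\item The kernel of $F$ is $\fm$. In particular, $FX\ne0$ if and only if $M\in\gen X$.
\item $F$ induces a bijection from the cell of $M$ to the indecomposable projectives of $\cD$.
\item The map $\Hom(X,Y)\to\Hom(FX,FY)$ is surjective if $X$ or $Y$ lies in $\cI$.
\item For $P$ in the cell, $f:X\to P$ is a split epimorphism if $Ff$ is an epimorphism, and dually for monomorphisms $P\to X$. If $X$ is indecomposable and not in the cell, then $FX$ has no non-zero projective summand.
\item $F$ sends $M$-split short exact sequences to exact sequences.
\end{enumerate}
\end{proposition}
\begin{proof}
We use \cite[Theorem~1.2]{BEO}. It concerns a rigid Karoubian monoidal category with finite-dimensional morphism spaces. An object is \emph{splitting} if tensoring with it turns every morphism into a direct sum of an isomorphism and a zero morphism. Suppose that the splitting objects form a finitely generated ideal, and that no non-zero morphism is killed by all of them. Then there is a faithful monoidal functor to a multitensor category with enough projectives, which identifies the category of splitting objects with the category of projectives.

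Apply this to $(\Rep G)/\fm$. By Lemma~\ref{lem:split}, the objects of $\cI$ are splitting. Conversely, if $Q$ is an indecomposable splitting object, then the non-zero morphism $\ev_M\o Q$ is a split epimorphism, so $Q$ lies in the ideal generated by $M$. Tensoring with $M$ kills no non-zero morphism. We thus obtain $F$ and $\cD$, with (1) and (2). The symmetry extends from the projectives to $\cD$. The unit is simple because tensor products of non-zero projectives are non-zero.

If $X\in\cI$, then $X$ is a summand of $M^*\o M\o X$. So the map in (3) is a retract of the corresponding map for $\Hom(M\o X,M\o Y)$, which is surjective. The case $Y\in\cI$ is dual. For (4), lift the splittings by (3), and use that a non-nilpotent endomorphism of $P$ is invertible. Part (5) holds because $FM\o-$ reflects exactness.
\end{proof}

\subsubsection{}\label{def:D}
Let $D$ be the member of the cell for which $FD$ is the projective cover of $\unit$, and choose $\epsilon:D\to\unit$ with $F\epsilon\ne0$. By (4), $\epsilon$ is an $M$-split epimorphism. Hence $D$ is the projective cover of the trivial module relative to $\cI$.

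\subsection{Approximations}

Let $\fm^j$ be spanned by the composites of $j$ morphisms in $\fm$, with $\fm^0$ consisting of all morphisms. These are tensor ideals of morphisms, and all of them contain $[\cI^-]$.

\begin{lemma}\label{lem:approx}
For $P$ in the cell there is a non-split exact sequence
$$0\to P^\dagger\xrightarrow{\iota}Y_P\xrightarrow{\pi}P\to0$$
with $P^\dagger$ in the cell and $Y_P\in\cI$, such that
\begin{equation}\label{eq:approx}
\fm^{j+1}(X,P)=\pi\circ\fm^j(X,Y_P)\qquad\text{for all $X$ and all $j\ge0$.}
\end{equation}
Moreover $FP^\dagger\simeq\ell\o FP$ for an invertible object $\ell$ of $\cD$.
\end{lemma}
\begin{proof}
Choose $P'$ in the cell with $FP'\simeq\delta\o FP$, and $g_0:P'\to P$ with $\im Fg_0=\soc FP$. Let $t$ be a linear form on $\Hom(P',P)$ which vanishes on $\fm$ but not on $g_0$. By \eqref{eq:AR}, $t$ defines an extension as above with $P^\dagger=\Omega^2P'$. We can take $\ell=\delta\o F(\Omega^2\unit)$, which is invertible because $F$ kills projective modules.

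A morphism $f:X\to P$ lifts to $Y_P$ if and only if $t(fg)=0$ for all $g:P'\to X$. This holds if $f\in\fm$. If $Ff\ne0$, then its image contains the socle, so $fg\equiv g_0$ modulo $\fm$ for some $g$, and $f$ does not lift. This proves \eqref{eq:approx} for $j=0$, and hence for all $j$. It also shows that the sequence is non-split.

Write $Y=Y_P$, and let $h$ be a section of $\ev_M\o P$. The adjoint $M\o M^*\o Y\to P$ of $h\pi$ lies in $\fm$, so it lifts to $Y$. Hence $h\pi=(M^*\o M\o\pi)g$ for some $g$, which gives $\pi=\pi(\ev_M\o Y)g$. As the sequence is non-split and $P^\dagger$ is indecomposable, $\pi$ is right minimal. So $(\ev_M\o Y)g$ is invertible and $Y\in\cI$.
\end{proof}

For $P\in\cI^-$ put $Y_P=P$ and $\pi=\id$. Taking direct sums, we obtain for every $P\in\cI$ a morphism $\pi:Y_P\to P$ in $\cI$ satisfying \eqref{eq:approx}.

\subsection{A graded algebra}

\subsubsection{}
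Put $\gr^j(X,Y)=\fm^j(X,Y)/\fm^{j+1}(X,Y)$. The functor $\gr^j(-,\unit)$ on $\cI$ kills $\fm$, so it is represented by an ind-object $A_j$ of $\cD$. By adjunction,
\begin{equation}\label{eq:gr}
\gr^j(P,X)\simeq\gr^j(P\o X^*,\unit)\simeq\Hom(FP,A_j\o FX)\qquad\text{for }P\in\cI.
\end{equation}
The tensor product of morphisms makes $A=\bigoplus_jA_j$ a commutative graded algebra with $A_0=\unit$. Composition with $f\in\fm^i(X,Y)$ commutes with tensoring by morphisms $P\to\unit$. It therefore defines an $A$-linear map
$$\sigma_i(f):A\o FX\to A\o FY$$
of degree $i$, the {\bf symbol} of $f$. It is zero if $f\in\fm^{i+1}$. Symbols are compatible with composition and tensor products. Since $\fm^j$ is spanned by $j$-fold composites, $A$ is generated by $A_1$.

Let $R$ be the kernel of $A_1\o A_1\to A_2$. Multiplication gives maps $\kappa_j:A_{j-1}\o R\to A_j\o A_1$.

\begin{lemma}\label{lem:rel}
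\begin{enumerate}
\item We have $FY_D\simeq A_1\o FD$. In particular, each $A_j$ has finite length.
\item The object $R$ is zero or invertible.
\item If $R\ne0$ and $\kappa_i$ is injective for $1\le i<j$, then $A_{j+1}$ is the cokernel of $\kappa_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:approx} for $P=D$. By \eqref{eq:approx}, the map $\sigma_1(\pi):A_j\o FY_D\to A_{j+1}\o FD$ is surjective. Its kernel consists of the classes of those morphisms in $\fm^j$ which have the form $\iota h$.

For $j=0$ the kernel is $\im F\iota$. As $FY_D$ and $A_1\o FD$ are projective, this is a projective quotient of the indecomposable object $FD^\dagger$. So $F\iota$ is zero or injective. In the latter case $\iota$ would split, by Proposition~\ref{prop:F}(4). Hence $\iota\in\fm$, and (1) follows.

By (1), we can identify $\sigma_1(\pi)$ with the multiplication $A\o A_1\to A$, tensored with $FD$. The case $j=1$ now shows that the projective object $R\o FD$ is a quotient of $FD^\dagger\simeq\ell\o FD$. If $R\ne0$, the two are isomorphic. Then $R$ is simple, because $R\o FD$ is indecomposable, and $R$ is a quotient of $\ell\o FD$. So $R\simeq\ell$, proving (2).

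In that case $\sigma_1(\iota)$ is identified with the maps $\kappa_i\o FD$. Under the hypothesis of (3), $\iota h\in\fm^j$ therefore forces $h\in\fm^{j-1}$. So the kernel of $\sigma_1(\pi)$ in degree $j$ is the image of $\kappa_j\o FD$.
\end{proof}

\begin{lemma}\label{lem:nak}
If $A_j=0$, then $\fm^j(P,X)=[\cI^-](P,X)$ for all $P\in\cI$ and all $X$.
\end{lemma}
\begin{proof}
Any $f:P\to X$ factors through $M^*\o M\o f$, so we may assume $X\in\cI$. Iterating \eqref{eq:approx} gives $g:Y\to X$ in $\cI$ with $\fm^{j+i}(-,X)=g\circ\fm^i(-,Y)$ for all $i\ge0$. By \eqref{eq:gr} we have $g\in\fm^{j+1}$, so $g=ge$ with $e\in\fm(Y,Y)$. A power of $e$ factors through a summand of $Y$ on which $e$ is invertible. This summand is killed by $F$, so it lies in $\cI^-$. Hence $g\in[\cI^-]$.
\end{proof}

\section{Ideals of finite type}\label{sec:finite}

\subsection{Finiteness of the graded algebra}

We keep the notation of Section~\ref{sec:cell}. The main step towards Theorem~\ref{thm:A} is the following.

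\begin{theorem}\label{thm:nil}
If $\cI^-$ is generated by one module, then $A_j=0$ for large $j$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:semi}
Suppose that $A_j\ne0$ for all $j$. Then there are a graded quotient algebra $A'$ of $A$, an invertible object $\chi$ and a morphism $\zeta:\chi\to A'_m$ with $m>0$, all of whose powers are non-zero. The self-braiding of $\chi$ is trivial.
\end{lemma}
\begin{proof}
The last assertion follows from $\zeta^2\ne0$ and commutativity. Write $X=A_1$, and let $c$ be the braiding on $X\o X$, so that $\im(1-c)\subset R$. If $X$ is invertible, take $\chi=X$.

Suppose that $X$ has a proper non-zero subobject $X_1$. The image of $(1-c)(X_1\o X)$ in $X\o(X/X_1)$ is $X_1\o(X/X_1)$. So this object is a subquotient of $R$, and both $X_1$ and $X/X_1$ are invertible. If $X_1$ is not nilpotent in $A$, take $\chi=X_1$. Otherwise $A'=A/X_1A$ is non-zero in every degree, and we take $\chi=X/X_1$.

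There remains the case that $X$ is simple and not invertible. Then $c\ne1$, so $R=\im(1-c)$ is invertible. The simple subobjects $R\o X$ and $X\o R$ of $X^{\o3}$ are distinct. Indeed, otherwise $R\o X\to X\o A_2$ is zero. Since the adjoint $X^*\o R\to X$ of the inclusion is surjective, this would give $A_2=0$. The image of the antisymmetriser on $X^{\o3}$ lies in both subobjects, so it is zero. Its partial trace is $(\dim X-2)(1-c)$, so $\dim X=2$. For odd $p$ it follows that $\dim R=1$. Thus for every $p$ the self-braiding of $R$ is trivial.

We can therefore adjoin a square root of $R$ with trivial self-braiding. This gives a tensor category $\cD\oplus(\cD\o R^{1/2})$ with enough projectives. For $X'=X\o R^{-1/2}$ we have $1-c=uv$, with $u:\unit\to X'\o X'$ and $v:X'\o X'\to\unit$. From $(1-c)^2=2(1-c)$ we get $vu=2$. Let $b=(v\o X')(X'\o u)$ and $b'=(X'\o v)(u\o X')$, which are scalars. Expanding the identity $(c\o X')(X'\o c)(u\o X')=X'\o u$ gives
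$$(bb'-1)(u\o X')=(1+b')(X'\o u).$$
The morphisms $u\o X'$ and $X'\o u$ have distinct images, so $b=b'=-1$. Thus $u$ and $-v$ satisfy the Temperley--Lieb relations with loop value $-2$. They define a symmetric monoidal functor on $\Tilt SL_2$ sending $V$ to $X'$.

By Schur--Weyl duality, $St_n$ is cut out of $V^{\o(p^n-1)}$ by an idempotent of $\bk\fS_{p^n-1}$. This idempotent fixes the highest weight vector, so it has augmentation $1$. If the functor killed $St_n$, then $\Sym^{p^n-1}X'$ and hence $A_{p^n-1}$ would vanish. So by (V1) the functor extends to $\Rep SL_2$. The tensor subcategory generated by $X'$ is then $\Rep H$ for a closed subgroup scheme $H\subset SL_2$, with $X'$ the standard representation \cite{Bez,CEO1}. In particular, the sequences
$$0\to\Sym^{j-1}X\o R\to\Sym^jX\o X\to\Sym^{j+1}X\to0$$
are exact. By Lemma~\ref{lem:rel}(3) and induction, $A=\Sym X$.

A tensor subcategory of a tensor category with enough projectives again has enough projectives, whereas $\Rep SL_2$ has no non-zero projective objects. So $H\ne SL_2$. The identity component of $H_{\mathrm{red}}$ is then solvable, and $H_{\mathrm{red}}$ has a finite orbit on $\mP^1$. This gives a non-constant binary form which is semi-invariant under $H_{\mathrm{red}}$. For large $N$, its $p^N$-th power is semi-invariant under $H$. It spans a non-nilpotent invertible subobject of some $\Sym^mX'$. Tensoring with $R^{m/2}$ gives $\chi\subset A_m$.
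\end{proof}

The second lemma replaces the vanishing of the $n$-th exterior power of a free module of rank $n-1$.

\begin{lemma}\label{lem:CH}
There are $n\ge1$ and $s\in\bk\fS_n$ such that $s'$ acts non-trivially on $FD^{\o(n-1)}$, while $s$ lies in the two-sided ideal generated by the idempotents that kill $FD^{\o n}$.
\end{lemma}
\begin{proof}
Let $\fa_n\subset\bk\fS_n$ be the annihilator of $FD^{\o n}$, and let $\fb_n$ be the two-sided ideal generated by the idempotents in $\fa_n$. These two ideals kill the same simple modules. Suppose that $s'\in\fa_{n-1}$ for all $n\ge1$ and all $s\in\fb_n$. Then $\fb_n\subset\bk\fS_n\cdot\fa_{n-1}$, so $\fb_n$ kills every module induced from a module killed by $\fa_{n-1}$. Starting from $\fa_0=0$, we find by induction that $\fa_n$ kills all simple modules, for all $n$.

On the other hand, the composition factors of the $\bk\fS_n$-module $D^{\o n}$ are labelled by partitions with at most $\dim D$ parts \cite[Theorem~12.1]{Jam}. A primitive idempotent belonging to a $p$-regular partition with more parts therefore lies in $\fa_n$. This is a contradiction.
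\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Suppose not, and take $\zeta:\chi\to A'_m$ and $s\in\bk\fS_n$ from the two lemmas. Choose $P$ in the cell with $FP\simeq\chi\o FD$. By projectivity and \eqref{eq:gr}, there is $z\in\fm^m(P,D)$ whose symbol becomes $\zeta\o FD$ over $A'$. Put
$$w=s'\circ z^{\o(n-1)}.$$
Over $A'$, the symbol of $M\o w\o w$ is $FM\o\zeta^{2(n-1)}\o s'\o s'$, which is non-zero. Hence
\begin{equation}\label{eq:w}
M\o w\o w\notin[\cI^-].
\end{equation}

We now work in the triangulated category $\Stab_{\cI^-}G$. An idempotent of $\bk\fS_n$ that kills $FD^{\o n}$ also kills $FP^{\o n}$, as $\chi$ has trivial self-braiding. Its images on $D^{\o n}$ and $P^{\o n}$ therefore lie in $\cI^-$. So $s$ acts as zero on both objects. Choose a triangle
$$C[-1]\xrightarrow{\partial}P\xrightarrow{z}D\xrightarrow{i}C.$$
Since $iz=0$ and $z\partial=0$, only permutations fixing the first letter contribute to the two composites
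$$(i\o D^{\o(n-1)})\circ s\circ(D\o z^{\o(n-1)}),\qquad(P\o z^{\o(n-1)})\circ s\circ(\partial\o P^{\o(n-1)}).$$
They are thus equal to $i\o w$ and $\partial\o w$, and both are zero. From $\partial\o w=0$ we see that $C\o w$ factors through $i\o D^{\o(n-1)}$. Then $i\o w=0$ gives $C\o w\o w=0$.

By \eqref{eq:w}, we conclude that $M\notin\gen C$. So $C\o M\in\cI^-$, and $z\o M$ is invertible in $\Stab_{\cI^-}G$. But $F$ factors through this category, $F(z\o M)=0$, and $F(D\o M)\ne0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Clearly (1) implies (2), and (2) implies (3). For the remaining implication, let $\cJ\subsetneq\cJ'$ be ideals with no ideal strictly between them, and assume that $\cJ$ is of finite type. We show that $\cJ'$ is of finite type. Pick an indecomposable module $M$ in $\cJ'$ but not in $\cJ$, and put $\cI=\gen M$. Then $\cJ'=\cJ+\cI$ and $\cI^-\subset\cJ$. So $\cI^-$ is of finite type, and it suffices to show that the cell of $M$ is finite.

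Let $N$ be the direct sum of the indecomposable modules in $\cI^-$. Let $\rho:X\to N$ be the direct sum of the minimal right almost split morphisms ending in them. By Theorem~\ref{thm:nil} and Lemma~\ref{lem:rel}(1), $A\o FX$ has finite length. We claim that $\Hom(FP,A\o FX)\ne0$ for every $P$ in the cell, which finishes the proof.

If this fails for $P$, then by \eqref{eq:gr} and Lemma~\ref{lem:nak} every morphism $P\to X$ factors through a direct sum of copies of $N$. Every morphism $P\to N$ factors through the radical morphism $\rho$. Hence
$$\Hom(P,N)=\rad\End(N)\circ\Hom(P,N),$$
so $\Hom(P,N)=0$. This is impossible, since $N$ contains every indecomposable injective module. \qed

\subsection{The Steinberg ideal}

The next proposition is known \cite{CF3,Sh,OAI}. We derive it from the results above.

\begin{proposition}\label{prop:St}
Let $r\ge1$ and $\supp S=\{x\}$. If $x\in\supp X$, then $S\in\gen X$. Moreover $\gen S=\cT_r$, and the tensor category attached to $S$ is $\Ver_{p^r}$.
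\end{proposition}
\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. Applying \eqref{eq:hom} to the summands of $S\o S$ gives $\dim\Hom_E(S,S\o V)=2\dim\End_E(S)-1$. So the endomorphisms of $S$ that lift to the middle term of
\begin{equation}\label{eq:ARS}
0\to S\to S\o V\to S\to0
\end{equation}
are exactly the non-invertible ones. As $\Omega^2S\simeq S$, the sequence is almost split \cite[\S V.2]{ARS}.

Suppose that $S\notin\gen X$, and let $N$ be the non-projective part of $X\o S$. By Lemma~\ref{lem:AC}, the non-projective part of $N\o V^{\o m}$ is a sum of $2^m$ copies of $N$. Comparing dimensions, $N\o V^{\o m}$ has no projective summand. But $St_r$ is a summand of a power of $V$. So $N=0$ and $x\notin\supp X$. This proves the first claim, and shows that $\gen S^-=\cP$.

Now take $M=S$. By (V1) and (V3), $\Ver_{p^r}\subset\cD$ and $FS$ is simple. So $\fm(-,S)$ consists of the morphisms which are not split epimorphisms, and \eqref{eq:ARS} gives a surjection $F(S\o V)\to A_1\o FS$. Hence $A_1$, and so every $A_j$, lies in $\Ver_{p^r}$. Let $P$ be in the cell. A non-zero map $P\to\unit$ does not factor through a projective module. By Theorem~\ref{thm:nil} and Lemma~\ref{lem:nak}, we get $\Hom(FP,A)\ne0$. Thus $FP$ is the projective cover of a simple object of $\Ver_{p^r}$. Since $\cT_r\subset\gen S$, (V2) shows that $P\in\cT_r$. Both remaining claims follow.
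\end{proof}

\section{Enlarging an ideal}\label{sec:lift}

We return to the setting of Section~\ref{sec:cell}. Put $K=\ker\epsilon$, and let
$$0\to\Omega^2D\xrightarrow{\alpha}B\xrightarrow{\beta}D\to0$$
be the almost split sequence. By \ref{def:D} and Proposition~\ref{prop:F}(5), we have $FK=\rad FD=\Omega\unit$ in $\cD$.

\subsection{Tensoring with the middle term}

The module $B\o X$ depends, modulo $\cI$, only on $FX$. More precisely:

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item A morphism $f:Q\to D\o X$ lifts to $B\o X$ if and only if $(\epsilon\o X)f\in\fm$.
\item We have $\im F\beta=FK$, and there is $u:K\to B$ such that $Fu$ is a split monomorphism.
\item If $FX'$ is a summand of $FX$, then $B\o X'$ is a summand of $B\o X$ in $\Stab_{\cI}G$. If the inclusion is $Fv$ for some $v:X'\to X$, then $B\o v$ is a split monomorphism in $\Stab_{\cI}G$.
\item We have $\dim\Hom_{\Stab_{\cI}G}(Q,B\o X)\le\dim\uHom_{\cD}(FQ,FK\o FX)$.
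\end{enumerate}
\end{lemma}
\begin{proof}
(1) By adjunction we may take $X=\unit$. Then $f$ lifts if and only if it is not a split epimorphism. By Proposition~\ref{prop:F}(4), this means $F(\epsilon f)=0$.

(2) By (1), $\im F\beta\subset FK$, and the inclusion $K\to D$ lifts to some $u$. Then $F\beta$ is a retraction of $Fu$.

(3) Lift the inclusion and the projection, tensored with $FD$, to $a:D\o X'\to D\o X$ and $b:D\o X\to D\o X'$. By (1), they are covered by morphisms $\tilde a:B\o X'\to B\o X$ and $\tilde b:B\o X\to B\o X'$. Also $ba-\id\in\fm$, so $ba-\id=(\beta\o X')h$ for some $h$. Then $\tilde b\tilde a-\id-h(\beta\o X')$ is killed by $\beta\o X'$, so it factors through $\Omega^2D\o X'$. Thus $\tilde b\tilde a\equiv\id$ modulo $[\cI]$. For the last claim, take $a=D\o v$ and $\tilde a=B\o v$.

(4) Send $f:Q\to B\o X$ to $F((\beta\o X)f):FQ\to FK\o FX$. Suppose that the latter factors through a projective. We must show that $f\in[\cI]$. By (2) and Proposition~\ref{prop:F}(3), we can subtract from $f$ a morphism in $[\cI]$ and arrange that $(\beta\o X)f\in\fm$. This morphism then factors through $\pi:Y_{D\o X}\to D\o X$, and $\pi$ lifts to $B\o X$ by (1). After subtracting another morphism in $[\cI]$, we have $(\beta\o X)f=0$. Now $f$ factors through $\Omega^2D\o X\in\cI$.
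\end{proof}

\subsection{The size of the middle term}

\begin{proposition}\label{prop:four}
Assume that $\cI$ is of finite type. Let $M'$ be an indecomposable module with $\gen{M'}^-=\cI$, and let $F':\Rep G\to\cD'$ be the functor attached to it. Then $\FP(F'B)<4$. If $F'B\ne0$, then $F'B$ has an invertible subobject.
\end{proposition}
\begin{proof}
Both $\cD$ and $\cD'$ are finite, the latter by Theorem~\ref{thm:A}. The functor $F'$ factors through $\Stab_{\cI}G$, in which $K$ is invertible. By Lemma~\ref{lem:lift}(2) and (3), $F'B\o F'u$ is a monomorphism. If $F'B\ne0$, then $F'u$ is a monomorphism, which proves the last claim. We prove the bound in three steps.

\emph{Step 1: $d=\FP(A_1)$ is less than $2$.} By Theorem~\ref{thm:nil}, $A_j=0$ for some $j$. For $Q\in\cI$, the sequence
$$\Hom(Q,D^\dagger)\to\Hom(Q,Y_D)\to\fm(Q,D)\to0$$
is exact. It stays exact modulo $\fm^j$, because $\pi\circ\fm^j(Q,Y_D)=\fm^{j+1}(Q,D)=\fm^j(Q,D)$. By \eqref{eq:gr}, each simple object therefore occurs in $A\o FY_D$ at most as often as in $(A\o FD^\dagger)\oplus(A_{>0}\o FD)$. With $a=\FP(A)$, Lemma~\ref{lem:rel}(1) gives $ad\le a+(a-1)$.

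\emph{Step 2: a filtration of $FB$.} Put $C_0=\im F\alpha$ and $C_1=\ker F\beta$, so that $C_0\subset C_1\subset FB$ and $FB/C_1\simeq\Omega\unit$.

There is a morphism $g$ from $\Omega^2D$ to an object of $\cI$ with $\ker Fg=\soc F(\Omega^2D)$. It is not a split monomorphism, so it factors through $\alpha$. Also $F\alpha$ is not injective, since $\alpha$ does not split. So $C_0$ is the quotient of $F(\Omega^2D)$ by its socle. That is, $C_0\simeq\Omega^{-1}\chi$ for an invertible object $\chi$.

We claim that the symbol $FB\to A_1$ of $\epsilon\beta\in\fm$ embeds $C_1/C_0$ into $A_1$. It vanishes on $C_0$. Let $Q\in\cI$, and let $f:Q\to B$ satisfy $\beta f\in\fm$ and $\epsilon\beta f\in\fm^2$. The symbol of $\beta f$ then lands in $A_1\o FK$, which is the image of $A_1\o F\beta$. So $\beta(f-f')\in\fm^2$ for some $f'\in\fm$. By Lemma~\ref{lem:lift}(1) we have $\fm^2(Q,D)\subset\beta\circ\fm(Q,B)$. Hence $f$ factors through $\alpha$ modulo $\fm$, which proves the claim.

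\emph{Step 3: growth.} Let $Q$ be the direct sum of the modules in the cell of $M'$. In $\Stab_{\cI}G$, tensoring with $K$ permutes these modules. Applying $F$ shows that $\Omega FQ$ and $FQ$ are stably isomorphic. Since $\cD$ has finitely many invertible objects, there is a constant $c$ with
$$\dim\uHom_{\cD}(FQ,\Omega^i\chi\o Z)\le c\,\FP(Z)$$
for all $i\in\mathbb Z$, all invertible $\chi$ and all $Z$. The function $\dim\uHom_{\cD}(FQ,-)$ is subadditive on short exact sequences. By Proposition~\ref{prop:F}(3) for $F'$, Lemma~\ref{lem:lift}(4) and Step~2, the length of $F'B^{\o(m+1)}$ is at most
$$\dim\Hom_{\Stab_{\cI}G}(Q,B^{\o(m+1)})\le\dim\uHom_{\cD}(FQ,FK\o FB^{\o m})\le c\,(2+d)^m.$$
Hence $\FP(F'B)\le2+d<4$.
\end{proof}

\section{The ideal generated by the next Steinberg module}\label{sec:chain}

Let $E=C_p^r$ with $r\ge2$, and fix $y\in\Lambda$. Let $\cL_y$ be the ideal of modules in $\gen{\bS}$ with support in $\{y\}$. If $F$ is attached to a non-projective indecomposable module in $\cL_y$, then $F\bS$ is non-zero and not projective. This follows from Proposition~\ref{prop:F}(1) and (4), because $\bS$ is indecomposable with support $\Lambda$.

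\subsection{Minimal objects}

We call a non-projective object $L$ of a finite tensor category {\bf minimal} if every non-projective object of $\gen L$ generates $\gen L$. Let $\nu(X)$ be the number of non-projective indecomposable summands of $X$, counted with multiplicity. Then $\nu(X)\le\FP(X)$, and $\nu$ is unchanged by tensoring with a stably invertible object.

\begin{lemma}\label{lem:min}
Let $L$ be a non-projective simple object with injective hull $I$, and put $H=\rad I/\soc I$. If $L$ is not minimal, then there are a non-projective $N\in\gen L$, stably invertible objects $U_1,U_2$, and stable isomorphisms
$$N\o H^{\o m}\simeq N\o L^{\o m}\o(U_1\oplus U_2)^{\o m}\qquad\text{for all }m\ge1.$$
\end{lemma}
\begin{proof}
Choose a non-projective $N\in\gen L$ with $L\notin\gen N$. The sequence
$$0\to\rad I\to I\oplus H\to I/L\to0$$
is almost split \cite[\S V.5]{ARS}, so it is $N$-split by Lemma~\ref{lem:AC}. By Lemma~\ref{lem:delta}, its end terms are $\Omega(\delta^*\o L)$ and $\Omega^{-1}L$. This gives the case $m=1$, and the general case follows by iteration.
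\end{proof}

\subsection{The first ideal}

\begin{proposition}\label{prop:base}
There is a smallest ideal $\cI_1\ne\cP$ contained in $\cL_y$. If $F$ is the functor attached to an indecomposable generator of $\cI_1$, then $F\bS$ is minimal.
\end{proposition}
\begin{proof}
\emph{Case 1: $y$ lies on no rational hyperplane.} Choose an embedding of $E$ for which $St_{r-1}$ has support $\{y\}$, taking the given one if $y=x$. In this case all $SL_2$-modules are restricted along the new embedding, while $S$ and $\bS$ keep their meaning. By Proposition~\ref{prop:St}, we can take $\cI_1=\gen{St_{r-1}}$, and $\cD=\Ver_{p^r}$. Put $j=r-2$ if $y=x$, and $j=0$ otherwise. Let
$$Z=\bigotimes_{0\le i\le r-2,\ i\ne j}St_1^{(i)},\qquad L=FZ.$$

We claim that $L$ is simple and $\gen L=\gen{F\bS}$. If $y=x$, then $Z=\bS$, and we apply (V3). If $y\ne x$, then $Z=St_{r-2}^{(1)}$. By their supports, $F$ kills $St_{r-1}^{(1)}$ and $S$, but neither $Z$ nor $\bS$. By (V1)--(V3), $L$ and $F\bS$ are therefore simple projective objects of the same subcategory $\Ver_{p^{r-1}}$. This proves the claim.

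By Donkin's tensor product formula, $Z\o T_{2p-2}^{(j)}=T_{p^{r-1}-1+(p-1)p^j}$, which lies in the cell of $St_{r-1}$. The module $T_{2p-2}$ has a composition series with factors $\unit$, $L_{p-2}\o V^{(1)}$, $\unit$, see \cite[Lemma~1.1]{DH}. By (V4) and Proposition~\ref{prop:F}(5), $F(Z\o T_{2p-2}^{(j)})$ is thus the injective hull of $L$, and
$$H\simeq L\o U\o W,\qquad\text{where }U=F(L_{p-2}^{(j)})\text{ and }W=F(V^{(j+1)}).$$
The module $L_{p-2}\o L_{p-2}$ is the direct sum of $\unit$ and an object of $\gen{St_1}$. Hence $L\o U\o U$ is stably isomorphic to $L$. Furthermore $F$ kills $St_r^{(j+1)}$, whose class is a Chebyshev polynomial in that of $V^{(j+1)}$. So $\FP(W)<2$.

If $L$ is not minimal, take $N$ from Lemma~\ref{lem:min}. Then $N'=N\o L$ is not projective, and $N'\o U\o W$ is stably isomorphic to $N'\o(U_1\oplus U_2)$. So $\nu(N'\o W^{\o m})\ge2^m$ for all even $m$, contradicting $\FP(W)<2$.

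\emph{Case 2: $y$ lies on the hyperplane of a subgroup $E'$ of index $p$.} The restriction of $\bS$ is the largest non-projective Steinberg module of $E'$, and its support is $\{y\}$. Let $J_i$ be the uniserial $E/E'$-module of dimension $i$. The induced module $M=\bS\o J_p$ has support $\{y\}$, and is indecomposable by Green's theorem. Applying Proposition~\ref{prop:St} to $E'$ and inducing, we find $M\in\gen X$ whenever $y\in\supp X$. So we can take $\cI_1=\gen M$, and $\cD$ is finite by Theorem~\ref{thm:A}.

Since $S$ is projective over $E'$, we have $FS=0$. So $L=F\bS$ is simple by (V1) and (V3). Exact sequences of $E/E'$-modules are $M$-split. Hence $FM=L\o FJ_p$ is the injective hull of $L$, and $H=L\o FJ_{p-2}$ is stably isomorphic to $\Omega(L\o FJ_2)$. If $L$ is not minimal, then as in Case~1 we get $N'\in\gen L$ with $\nu(N'\o FJ_2^{\o m})\ge2^m$ for all $m$. However, $N'\o FJ_p$ is projective, and $J_p$ is a summand of $J_2^{\o(p-1)}$. The number of summands of $J_2^{\o m}$ other than $J_p$ is therefore $o(2^m)$, and so is $\nu(N'\o FJ_2^{\o m})$. This is a contradiction.
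\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\subsubsection{}
Starting from $\cI_0=\cP$, we construct ideals $\cI_n=\cI_n(y)$ satisfying two conditions. The first is:
\begin{enumerate}
\item[($a_n$)] $\cI_n$ is the smallest subideal of $\cL_y$ not contained in $\cI_{n-1}$, and it contains $\cI_{n-1}$.
\end{enumerate}
If this holds, then any indecomposable module in $\cI_n$ outside $\cI_{n-1}$ generates $\cI_n$, and $\cI_n^-=\cI_{n-1}$. By Theorem~\ref{thm:A} and induction, $\cI_n$ is of finite type. Let $F_n$, $\cD_n$ and $B_n$ be attached to such a generator. The second condition is:
\begin{enumerate}
\item[($b_n$)] $F_n\bS$ is minimal in $\cD_n$.
\end{enumerate}
Proposition~\ref{prop:base} is the case $n=1$. Assume both conditions up to $n$, and put $\cI_{n+1}=\gen{B_n\o\bS}$.

\subsubsection{Proof of $(a_{n+1})$}
The module $B_n$ is an extension of modules with support $\{y\}$, so $\cI_{n+1}\subset\cL_y$. By Lemma~\ref{lem:lift}(2), $F_n(B_n\o\bS)$ has the non-projective summand $\Omega\unit\o F_n\bS$. Hence $\cI_{n+1}\not\subset\cI_n$, and $(a_n)$ gives $\cI_n\subset\cI_{n+1}$.

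Let $X$ be an indecomposable module in $\cL_y$ outside $\cI_n$. By $(a_n)$ we have $\cI_n\subset\gen X$. So $F_nX$ is non-zero, and it is not projective by Proposition~\ref{prop:F}(4). By $(b_n)$ it generates $\gen{F_n\bS}$. Thus $F_n\bS$ is a summand of $F_n(X^*\o X\o\bS)$. Lemma~\ref{lem:lift}(3) now gives
$$B_n\o\bS\in\cI_n+\gen X=\gen X,$$
as required.

\subsubsection{Proof of $(b_{n+1})$}
The functor $F_{n+1}$ kills $S$. For $y\ne x$ this follows from the supports, and for $y=x$ from $\gen S=\cI_1$. By (V1)--(V3), $L=F_{n+1}\bS$ is therefore a simple projective object of a tensor subcategory $\Ver_{p^{r-1}}\subset\cD_{n+1}$.

The object $F_{n+1}B_n\o L$ is projective in $\cD_{n+1}$. By Proposition~\ref{prop:four}, it contains $\chi\o L$ for an invertible $\chi$, and its dimension is less than $4\FP(L)$. The same bound then holds for the injective hull of $L$. Removing its top and socle, we obtain
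\begin{equation}\label{eq:heart}
\FP(H)<2\FP(L).
\end{equation}

Suppose that $L$ is not minimal, and take $N$ from Lemma~\ref{lem:min}. There is $c>0$ such that $L^{\o m}$ is a sum of at least $c\FP(L)^m$ indecomposable projective objects of $\Ver_{p^{r-1}}$. Each of them generates $\gen L$, so its tensor product with $N$ is not projective. Therefore
$$\FP(N)\FP(H)^m\ge\nu(N\o H^{\o m})=2^m\nu(N\o L^{\o m})\ge c\,2^m\FP(L)^m$$
for all $m\ge1$. This contradicts \eqref{eq:heart} and completes the induction.

\subsubsection{Conclusion}
Part (1) of the theorem is Proposition~\ref{prop:St}, and (2) holds by construction and \ref{def:D}. For (3), suppose that a subideal of $\cL_y$ contains $\cI_n$ but not $\cI_{n+1}$. Then it equals $\cI_n$, by $(a_{n+1})$.

For (4), let $\cJ\subset\gen{\bS}$ be of finite type. No module in $\cJ$ has support $\Lambda$, since tensoring it with generators of the $\cI_1(y)$ would give indecomposable modules with infinitely many different supports. So all supports in $\cJ$ are finite, and each non-projective indecomposable module in $\cJ$ is supported at a single point. Hence $\cJ=\sum_y(\cJ\cap\cL_y)$. By (3), $\cJ\cap\cL_y=\cI_{n_y}(y)$ for unique integers $n_y$, almost all zero. The assignment $\cJ\mapsto\sum_yn_y\,y$ preserves the order and is inverse to the map in (4). \qed

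\begin{example}
For $E=C_2^2$, the multiplication table in \cite{Con} shows that every module with support $\{y\}$ generates an ideal of finite type. So the chain exhausts $\cL_y$.

For $E=C_3^2$ this fails. The three-dimensional deformations $S(\mu)$, $\mu\ne0$, of the Steinberg module have support $\{x\}$. By \cite[Proposition~3.4.2]{CF2}, the ideal $\gen{S(\mu)}$ is not of finite type. By Theorem~\ref{thm:B}(3), it therefore contains every $\cI_n(x)$.
\end{example}

\end{document}
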